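# Emergence of Chimera States at Every Positive Temperature in the Ising Ring with Long-Range Diffusion

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a ring of $N$ Ising spins whose couplings and Kawasaki exchanges both have range $R\approx rN$. De Haro García and Torres found chimera states in this system at $T=0$ when the magnetization satisfies $|m_0|>1-2r$, and left the case $T>0$ open. We treat every fixed $T>0$ and every $0<r<1/2$. If $|m_0|>1-2r$, we prove that a single chimera emerges from every initial configuration in a time polynomial in $N$. We also compute its limiting equilibrium law exactly: it is a zero-temperature chimera with $O(1)$ displaced spins, and its excitations are counted by overpartitions. If $|m_0|<1-2r$, uniform domains are pinned and equilibration takes exponential time. The line $|m_0|=1-2r$ is therefore a sharp dynamical phase boundary that does not move with temperature.

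## 1. Introduction

Systems of identical, identically coupled units can split spontaneously into a coherent and an incoherent part. These *chimera states* were discovered in non-locally coupled oscillators [1,2]. Two recurring questions are whether they last, since in finite rings they can be transients [3], and whether they require specially prepared initial conditions.

The Ising model is a natural setting for both questions. An analogue of chimera order was first obtained with two differently coupled spin modules [4]. De Haro García and Torres [5] then found chimeras in a homogeneous ring with non-local spin exchange. When the minority spins number at most $R$, they can occupy a moving window inside which they exchange at no energy cost. The analysis in [5] is at $T=0$, and convergence to the chimera is supported by an informal argument and by simulations. For $T>0$ only preliminary simulations are mentioned.

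Related results do not settle the problem. The ground-state energy follows from the edge-isoperimetric inequality for powers of cycles [6]. An isolated zero-temperature chimera resembles the "quick spiders" of [7]. The droplet theory for Kac potentials [8] is static, and in the present units it concerns temperatures of order $R$. For $R=1$, the zero-temperature dynamics is known to freeze in metastable states [9].

In the present work we prove that, throughout the chimera region of [5], chimeras survive at every fixed temperature and form in polynomial time from any initial state. Thermal noise is needed for this, since at $T=0$ the same region contains frozen configurations that never become chimeras.

Section 2 defines the model and states the published tools that we use. Section 3 contains the theorems and their proofs, and Section 4 our conclusions. All results are analytical.

## 2. Models and Methods

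### 2.1. Non-local diffusion dynamics

Two sites of $\mathbb Z_N$ are *near* if their periodic distance is at most $R$, and *far* otherwise. The Hamiltonian of [5], with $J=k_B=1$, is $\mathcal H=-\sum\sigma_i\sigma_j$, summed over near pairs.

We call the minority spins *particles* and the others *holes*. The state space $\Omega$ consists of the $n$-element sets $A\subset\mathbb Z_N$ of particle positions. Let $U(A)$ be the number of far pairs of particles. Then $\mathcal H=4U+\text{const}$, and the Gibbs measure is

$$\pi(A)=q^{U(A)}/Z(q),\qquad q=e^{-4/T}.$$

A *relocation* $x\to y$ takes a particle to any hole. It is a *move* if $x$ and $y$ are near. Each move occurs at rate $(2/N)\min(1,q^{\Delta U})$, so that a unit of time corresponds to one Monte Carlo step of [5]. The mixing time $t_{\rm mix}$ is the first time at which the law of the system is within total variation distance $1/4$ of $\pi$ from every initial state.

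Put

$$M=R+1,\qquad F=N-2R-1.$$

The sites far from $x$ form its *far arc* $[x+M,x+M+F)$. Let $\varphi(x)$ be the number of particles in this arc. Then $|\varphi(x+1)-\varphi(x)|\le1$, and a relocation $x\to y$ has

$$\Delta U=\varphi(y)-\varphi(x)-\mathbf 1\{x,y\text{ far}\}.\tag{1}$$

A site with $\varphi=0$, or a particle on such a site, is *universal*. A *gap* is a maximal run of at least $R$ holes, and $\mathcal G$ is the set of configurations with a gap. A *wall* is an adjacent particle–hole pair.

The chimeras of [5] form the set $\Sigma$ of configurations contained in some window $[x,x+R]$. They have $U=0$, and $|\Sigma|=N\binom R{n-1}$.

Throughout, $T>0$ is fixed and

$$R/N\to r\in(0,\tfrac12),\qquad n/N\to\rho=\tfrac12(1-|m_0|)\in(0,\tfrac12].$$

Statements hold for large $N$. The positive constants $c,C$ do not depend on $N$ and may change from line to line.

### 2.2. Analytical tools

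For $z_1,\dots,z_m>0$, let $e_j(z)$ be the elementary symmetric polynomial. Define a probability measure on $j$-subsets of $\{1,\dots,m\}$ by $\mu_j(B)=\prod_{i\in B}z_i/e_j(z)$. These measures are strongly Rayleigh [10]. We use three known facts.

* **(T1)** [11] One has $\operatorname{Var}_{\mu_j}f\le Cm\sum\min(\mu_j(B),\mu_j(B'))(f(B)-f(B'))^2$, with $C$ absolute and the sum over pairs differing by one exchange.
* **(T2)** [10] There is a coupling of $B\sim\mu_j$ and $B'\sim\mu_{j+1}$ with $B\subset B'$.
* **(T3)** [12] For partitions $\nu\subset\lambda$, the ratio of nonzero Schur polynomials $s_\lambda/s_\nu$ is nondecreasing in each positive variable.

For $f:\Omega\to\mathbb R$, write $\pi(f^2;\mathcal A)=\sum_{A\in\mathcal A}\pi(A)f(A)^2$ and

$$\mathcal E(f)=\sum_{\text{moves }\{A,B\}}\min(\pi(A),\pi(B))\,(f(A)-f(B))^2 .$$

The Dirichlet form of the dynamics is $2\mathcal E/N$. Let $\mathcal E^*$ be the same sum over all relocations.

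We use the path method [13] as follows. Give each $A\in\mathcal A$ a possibly random path of polynomially many relocations ending in $\mathcal B$. The paths have *congestion* at most $\Gamma$ if

$$\sum_{A\in\mathcal A}\pi(A)\,\mathbb E[\text{visits to }B\text{ by the path of }A]\le\Gamma\pi(B)\quad\text{for all }B.$$

A relocation $\{B,B'\}$ then carries weight at most $2\Gamma\min(\pi(B),\pi(B'))$. Cauchy–Schwarz along the paths gives

$$\pi(f^2;\mathcal A)\le2\Gamma\,\pi(f^2;\mathcal B)+N^C\Gamma\,\mathcal E^*(f),\tag{2}$$

where only the relocations actually used need to be kept in $\mathcal E^*$.

Finally, write $\mathcal A\preceq\mathcal B$ if for every $a>0$ there is a $C$ such that, for all $f$,

$$\pi(f^2;\mathcal A)\le N^C\big[\pi(f^2;\mathcal B)+\mathcal E(f)\big]+N^{-a}\pi(f^2).$$

This relation is transitive and is preserved by finite unions.

## 3. Results

**Theorem 1 (Dynamical phase diagram).** *For every fixed $T>0$:*

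*(a) if $\rho<r$, that is $|m_0|>1-2r$, then $t_{\rm mix}\le N^C$;*

*(b) if $\rho>r$, then $t_{\rm mix}\ge e^{cN}$.*

**Theorem 2 (The equilibrium chimera).** *Let $\rho<r$, and put*

$$\kappa=\frac{\rho}{r-\rho},\qquad \Phi(z)=\prod_{k\ge1}\frac{1+\kappa z^k}{1-z^k}.$$

*Then, for $0<s\le1$,*

$$\mathbb E_\pi s^U\to\frac{\Phi(sq)}{\Phi(q)},\qquad \pi(\Sigma)\to\frac1{\Phi(q)}>0 .$$

*The shortest arc containing all particles has length $R+O_P(1)$. Moreover, $A\sim\pi$ can be coupled to a uniformly random element of $\Sigma$ so that the two differ at $O_P(1)$ sites.*

Here $O_P(1)$ means bounded in probability. Together, the theorems show that any initial state in the chimera region evolves, in polynomial time and with probability tending to one, into such a chimera.

We assume $\rho<r$ in Sections 3.1–3.3. The main task is to prove $\Omega\preceq\Sigma$.

### 3.1. Transport and convexity

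Call a relocation $x\to y$ *admissible* if one of the two open arcs between $x$ and $y$ does not contain $R$ consecutive holes.

**Proposition 3.1 (Transport through walls).** *An admissible relocation $A\to B$ can be realized by at most $C$ moves, along which $U\le\max(U(A),U(B))+C$.*

*Proof.* By reflection, let the arc be $(x,y)$ with $x<y$. Set $p_0=x$. While $y>p_i+R$, the interval $(p_i,p_i+R]$ contains both a particle and a hole. Choose its last wall, with particle $p_{i+1}$ and hole $o_{i+1}$.

Since the last wall is chosen, $p_{i+2}\ge p_i+R$. The construction therefore stops after $k\le2N/R+2$ steps. Two successive walls could overlap only if a run of $R-1$ particles followed the first, which is impossible because $n<R-1$.

Put $o_{k+1}=y$. The moves $p_i\to o_{i+1}$, $0\le i\le k$, involve distinct sites and can be made in any order. Each changes $U$ by $\varphi(o_{i+1})-\varphi(p_i)+O(k)$, with $\varphi$ computed in $A$. Make them in increasing order of these differences. The partial sums of the differences are then convex, so their maximum is at an endpoint. Finish with the $k$ nearest-neighbour moves $o_i\to p_i$, each of which changes $U$ by at most one. ∎

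Each move belongs to at most $N^C$ of these bounded paths. Hence the admissible terms of $\mathcal E^*$ sum to at most $N^C\mathcal E$. An inadmissible relocation joins two elements of $\mathcal G$, so

$$\mathcal E^*(f)\le N^C\big[\mathcal E(f)+\pi(f^2;\mathcal G)\big].\tag{3}$$

Let $\mathcal D_\theta$ be the set of configurations in which some admissible relocation lowers $U$ by at least $\theta$. Applying $f(A)^2\le2f(B)^2+2(f(A)-f(B))^2$ to that relocation gives

$$\pi(f^2;\mathcal D_\theta)\le N^C\mathcal E(f)+2N^2q^\theta\pi(f^2).\tag{4}$$

In particular, $\mathcal D:=\mathcal D_{\sqrt N}$ satisfies $\mathcal D\preceq\emptyset$.

If $A\notin\mathcal G\cup\mathcal D_\theta$ and $\theta\le\sqrt N$, every particle $x$ and hole $y$ satisfy

$$\varphi(x)<\varphi(y)+\theta,\qquad \varphi(x)\le F-cN.\tag{5}$$

The first inequality follows from (1). For the second, average the first over the holes and use $\sum_{y\in\mathbb Z_N}\varphi(y)=nF$ and $\rho<1/2$.

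The next result controls energy and entropy together.

**Proposition 3.2 (Convexity of the weight of a window).** *Let $z_1\ge\dots\ge z_m>0$ with $z_{i+1}\ge qz_i$. Then $j\mapsto\log\big(q^{-\binom j2}e_j(z)\big)$ differs from a convex sequence by at most a constant depending only on $q$.*

*Proof.* Let $a_j(i)=\mu_{j+1}(i\in B)-\mu_j(i\in B)$, and let $\hat z^i$ be $z$ with $z_i$ deleted. Use $e_j(z)=e_j(\hat z^i)+z_ie_{j-1}(\hat z^i)$ and $e_j^2-e_{j-1}e_{j+1}=s_{(2^j)}$ to obtain

$$a_j(i)=\frac{z_i\,s_{(2^j)}(\hat z^i)}{e_j(z)\,e_{j+1}(z)}.$$

Thus $a_j$ is a probability vector. Since $\hat z^{i+1}\ge\hat z^i$ coordinatewise, (T3) shows that $a_j(i)/a_{j-1}(i)$ is nondecreasing in $i$. It follows that

$$\sum_{i\le k}\big(a_j(i)-a_{j-1}(i)\big)\le0\quad\text{for every }k.$$

The left side is the logarithmic derivative of $e_{j+1}e_{j-1}/e_j^2$ under a common dilation of $z_1,\dots,z_k$. Successive dilations of this kind turn $z$ into a multiple of $(1,q,\dots,q^{m-1})$. Therefore $e_j(z)/e_j(1,q,\dots,q^{m-1})$ is log-convex in $j$.

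The denominator equals $q^{\binom j2}\binom mj_q$, and the Gaussian binomial coefficient lies between $1$ and $\prod_{k\ge1}(1-q^k)^{-1}$. ∎

### 3.2. Emergence of chimera states

#### 3.2.1. Formation of a coherent region

Let $\mathcal R\supset\mathcal G$ be the set of configurations with $\min(F,R)$ consecutive holes.

**Proposition 3.3 (Opening an empty arc).** $\Omega\preceq\mathcal R$.

*Proof.* Let $A\notin\mathcal R\cup\mathcal D$. Every far arc contains a particle, so the far arcs of the particles cover the ring. A minimal subcover has at most $2N/F$ arcs. Hence some particle has $\varphi\ge nF/(2N)$. By (5),

$$cN\le\varphi\le F-cN\quad\text{at every wall.}\tag{6}$$

Let $\ell=\lfloor\varepsilon N\rfloor$ with $\varepsilon$ small and fixed. Let $\mathcal R_k$ be the set of configurations with $k\ell$ consecutive holes, so that $\mathcal R_0=\Omega$. It suffices to prove $\mathcal R_k\preceq\mathcal R_{k+1}\cup\mathcal R$, because a bounded number of iterations then reaches $\mathcal R$.

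*Choice of two windows.* Take $A\in\mathcal R_k\setminus(\mathcal R_{k+1}\cup\mathcal R\cup\mathcal D)$. Let $I$ consist of the last $\ell$ of the $k\ell$ holes and the next $\ell$ sites. If $k=0$, take any interval of $2\ell$ sites with at least $\ell$ holes. In both cases $I$ contains a wall and at most $\ell$ particles.

By (6), the arc of sites far from all of $I$ contains at least $cN-2\ell$ particles and at least that many holes. If it has at most $R$ sites, call it $I'$. Otherwise let $I'$ be its subinterval of $R$ sites with the most particles; this has at least $R-n$ holes. For small $\varepsilon$, $I'$ contains at least $2\ell$ particles and $2\ell$ holes. It is disjoint from the chosen run of holes, since $k\ell<R$.

*Weights of the cells.* Freeze $A$ outside $I\cup I'$, and call the resulting set of configurations a fibre. Let $s$ be the number of particles in $I\cup I'$. The fibre splits into nonempty cells $\mathcal C_j$, $0\le j\le2\ell$, according to the number $j$ of particles in $I$. Note that $\mathcal C_0\subset\mathcal R_{k+1}$.

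Let $\psi(x)$ count the frozen particles far from $x$. On $\mathcal C_j$,

$$U=\text{const}-\binom j2-\binom{s-j}2+\sum_{x\in A\cap(I\cup I')}\psi(x).$$

Neighbouring values of $\psi$ differ by at most one. Proposition 3.2 therefore applies in each window to the sorted weights $q^{\psi(x)}$. It gives $W_j:=\pi(\mathcal C_j)=e^{G(j)+O(1)}$ with $G$ convex.

Let $f_j$ be the conditional mean of $f$ on $\mathcal C_j$, and let $\mathcal E^*_{\rm fib}$ be the part of $\mathcal E^*(f)$ inside the fibre. The conditional law on a cell is a product of two measures of the type in Section 2.2. By (T2), neighbouring cells can be coupled so as to differ by one relocation. Hence (T1) and Jensen's inequality give, respectively,

$$W_j\operatorname{Var}(f\mid\mathcal C_j)\le CN\mathcal E^*_{\rm fib},\qquad \min(W_i,W_{i+1})(f_i-f_{i+1})^2\le\mathcal E^*_{\rm fib}.$$

Consequently, if $G\ge G(j)-b\log N$ between $j$ and $j'$, then

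$$\pi(f^2;\mathcal C_j)\le N^{b+C}\mathcal E^*_{\rm fib}+2\frac{W_j}{W_{j'}}\pi(f^2;\mathcal C_{j'}).\tag{7}$$

*The alternative.* Fix $b>0$ and $j\le\ell$. If $G(i)\ge G(j)-b\log N$ for all $i\le j$, use (7) with $j'=0$. The last term is at most $CN^b\pi(f^2;\mathcal C_0)$.

Otherwise, convexity forces $G$ to increase on $[j,2\ell]$ with slope at least $(b\log N)/\ell$. Use (7) with $j'=2\ell$. The last term is then at most $CN^{-b}\pi(f^2;\mathcal C_{2\ell})$.

Sum over $j$, over the at most $N^3$ pairs $(I,I')$, and over the fibres that occur, which are disjoint for each pair. Taking $b=a+5$ and using (3) completes the proof. ∎

#### 3.2.2. Formation of a gap

If $F\ge R$, then $\mathcal R=\mathcal G$. For $F<R$ a further step is needed, because sets of pairwise near particles can wind around the ring [14].

**Proposition 3.4 (Widening the empty arc).** $\mathcal R\preceq\mathcal G$.

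*Proof.* Assume $F<R$. Let $x$ be a particle preceded by at least $F-1$ holes, and let $y=x+M+d$ be the first hole in its far arc. We call $x\to y$ a *push*; the rule resembles that of the box–ball automaton [15]. The other particles far from $y$ are those in $(x,x+d]$. Hence the push lowers $U$ by

$$\#\{\text{holes in }(x,x+d]\}+\#\{\text{particles in }(y,x+M+F)\}\ge0.\tag{8}$$

Given $a$, let $\theta=O(\log N)$ be the least integer with $q^\theta\le N^{-a-6}$.

*Stage 1.* Starting from $A\in\mathcal R$, repeatedly push the first particle after a chosen run of at least $F$ holes. Stop on reaching $\mathcal G\cup\mathcal D_\theta$, or when $d<2\theta$. Before stopping, (5) guarantees that $y$ exists and that $d<F-2\theta$.

The run grows at each push and has length less than $R$ until we stop. Thus there are at most $R$ pushes $x_s\to y_s$, and the increasing sequences $(x_s)$ and $(y_s)$ lie in disjoint arcs.

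Every push made lowers $U$ by less than $\theta$. By (8), the interval $(x_s,x_s+2\theta]$ contains fewer than $\theta$ holes, and $(y_s,y_s+2\theta]$ contains fewer than $\theta$ particles. In particular $x_{s+1}+M\le y_s$, so $y_{s+1}$ is the next hole after $y_s$.

For a trajectory of $t$ pushes, put $\alpha_s=x_{s+1}-x_s-1$ and $\beta_s=y_{s+1}-y_s-1$ for $s<t$. The two intervals above contain the next $\theta$ particles and the next $\theta$ holes, respectively. So push $s$ lowers $U$ by at least $\sum_{s\le i<\min(s+\theta,t)}(\alpha_i+\beta_i)$. The total decrease is therefore at least

$$\sum_{i<t}(\alpha_i+\beta_i)\min(i,\theta).$$

The current configuration, together with $t,x_t,y_t$ and the $\alpha_i,\beta_i$, determines $A$. The congestion is thus at most

$$1+N^3\prod_{i\le N}\big(1-q^{\min(i,\theta)}\big)^{-2}=O(N^3).$$

By (2) and (4), endpoints in $\mathcal D_\theta$ contribute at most $N^C\mathcal E(f)+N^{-a}\pi(f^2)$.

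At an endpoint outside $\mathcal G\cup\mathcal D_\theta$ we have $\varphi(y)\le d+1\le2\theta$. By (5), all particles then have $\varphi\le3\theta$. The union of their far arcs is covered by at most $2N/F$ of these arcs. So at most $\nu=6N\theta/F=O(\log N)$ particles are non-universal. It remains to lead such configurations to $\mathcal G$ with polynomial congestion.

*Stage 2.* There are $F-1=N-2M$ consecutive holes, so we may place all particles in $[0,2M)$. Arrange these sites in columns $i=0,\dots,R$, with *upper* site $i$ and *lower* site $i+M$. The far pairs are exactly

$$(\text{upper site of column }i,\ \text{lower site of column }j),\qquad0\le j-i<F.\tag{9}$$

Let $K$ be the set of columns whose upper site is universal. Their lower sites are empty. The set $K$ consists of $O(1)$ intervals, since the non-universal sites form a union of arcs of length $F$.

Process the columns of $K$ from left to right. Drop the column's particle, if there is one, to the lower row. Then carry the column left by swaps of adjacent columns, until only previously processed columns precede it.

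No new far pair appears among the unprocessed columns. Indeed, the $F-1$ columns preceding an original lower particle are not in $K$ and are never removed. The travelling particle is far only from upper particles on its left. These are among the $\nu$ non-universal particles, and none is on its left when it arrives.

Hence $U$ rises by at most $\nu+1$ along the way, and every far pair at the end was already far at the start. The origin, the endpoints of $K$ and the step number allow the procedure to be reversed.

*Stage 3.* Let $V$ be the union of the far arcs of the remaining upper particles. It consists of $O(1)$ arcs and is disjoint from the upper row. The upper row and $V$ together contain at most $\nu$ particles.

Push the upper particles from left to right. Each is preceded by $F-1$ holes when its turn comes, and each lands in $V$. By (8), $U$ does not increase. At the end the upper row is empty, so there is a gap.

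To reverse these pushes, it suffices to know $V$ and the two sets $\{x_s+M\}$ and $\{y_s\}$. Both are subsets of the at most $\nu$ currently occupied sites of $V$.

Stages 2 and 3 therefore have congestion at most $N^C4^\nu q^{-\nu-1}$, which is polynomial in $N$. Apply (2) and (3). ∎

#### 3.2.3. Merging into a single chimera

**Proposition 3.5 (Sweeping the ring).** $\mathcal G\preceq\Sigma$.

*Proof.* Let $A\in\mathcal G\setminus\mathcal D$. Some window of $R$ sites contains at least $nR/N$ particles. Let $p$ be the first of them and $y$ the first hole after $p$. Then $y$ is near all these particles.

Let $x_0$ be the first particle after the last gap preceding $p$. The relocation $x_0\to y$ is admissible. Since $A\notin\mathcal D$, the window $[x_0,x_0+R]$ contains at least $nR/N-\sqrt N\ge L:=\lfloor\sqrt N\rfloor$ particles.

All particles lie in $\Lambda=[x_0,x_0+N-M]$. Two sites of $\Lambda$ are near exactly when their difference is at most $R$.

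*The sweep.* Let $x$ be the leftmost particle in $\Lambda$, and call the particles in $[x,x+R]$ the *load*. If the load contains all particles, stop, as we have reached $\Sigma$. Otherwise make one of two steps:

1. If $x+M$ is a hole, relocate $x$ there.
2. If it is occupied, move $x$ to a uniformly chosen hole of $(x,x+R]$. There are at least $M-n$ choices.

These relocations are admissible and stay in $\Lambda$. Near pairs remain near, and no particle leaves the load. The leftmost position increases, so the sweep stops within $N$ steps.

*Encoding.* For step $s$, record its type and the number $k_s$ of particles that join the load. For type 2 we have $k_s\ge1$, and we also record the new rank, counted from the left, of the moved particle.

These records and the current configuration $B$ determine the past. Indeed, they give the previous load size $\lambda$. The site $x+M$ is then the position of the $\lambda$-th particle after a step of type 1, and of the $(\lambda+1)$-th after a step of type 2.

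*Energy released.* Label the particles, and let $v_s$ be the number of distinct particles moved in steps $1,\dots,s$. Each of them started at or to the left of the site $x$ vacated at step $s$. A particle joining the load at that step has never moved and lies at or beyond $x+M$. It was therefore initially far from all $v_s$ of them, and is now near them. Thus

$$U(A)-U(B)\ge\sum_sk_sv_s.\tag{10}$$

Call a step *good* if the moved particle receives rank at least $L$. Every step of type 1 is good. After a good step, that particle cannot move again until $L-1$ other particles have moved. Hence, if $g$ of the first $s$ steps are good,

$$q^{v_s}\le\eta_g:=q^{\max(1,\min(g,L))}.$$

*Congestion.* We sum, over all records, the probability of the trajectory times $\pi(A)/\pi(B)$. Put $\kappa_N=n/(M-n)$, which is bounded. By (10), the $g$-th good step contributes a factor at most

$$\sum_{k\ge0}\eta_g^k+\kappa_N\sum_{k\ge1}\eta_g^k=\frac{1+\kappa_N\eta_g}{1-\eta_g}.$$

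Any other step made after exactly $g$ good steps contributes at most $\frac L{M-n}\frac{\eta_g}{1-\eta_g}\le\eta_g$. Summing over the number of such steps gives a factor at most $(1-\eta_g)^{-1}$. The total is at most

$$(N+1)\prod_{g=0}^N\frac{1+\kappa_N\eta_g}{(1-\eta_g)^2}=O(N),$$

because $\sum_{g\le N}\eta_g$ is bounded. There are $N$ choices of $\Lambda$, so $\Gamma=O(N^2)$. The claim follows from (2), Proposition 3.1 and $\mathcal D\preceq\emptyset$. ∎

*Proof of Theorem 1(a).* Propositions 3.3–3.5 give $\Omega\preceq\Sigma$.

Let $\Sigma_x$ be the set of configurations inside $[x,x+R]$. By (T1) with equal weights,

$$\pi(\Sigma_x)\operatorname{Var}(f\mid\Sigma_x)\le CN\mathcal E(f).$$

The intersection $\Sigma_x\cap\Sigma_{x+1}$ is a fraction $(M-n)/M\ge c$ of either set. So the squared difference of the two conditional means is at most $CN\mathcal E(f)/\pi(\Sigma_0)$.

Subtract a constant so that $f$ has mean zero on $\Sigma_0$. Summing around the ring gives $\pi(f^2;\Sigma)\le N^C\mathcal E(f)$. Then $\Omega\preceq\Sigma$ yields

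$$\operatorname{Var}_\pi f\le\pi(f^2)\le N^C\mathcal E(f).$$

The relaxation time $t_{\rm rel}$ is thus polynomial. Finally, $t_{\rm mix}\le t_{\rm rel}\log(4/\min\pi)$ [13], and $\log(1/\min\pi)=O(N^2)$. ∎

### 3.3. Structure of the chimera at positive temperature

An *overpartition* is an integer partition in which each distinct part size may be marked [16]. Give an overpartition of $u$ with $m$ marks the weight $z^u\kappa^m$. Part size $k$ contributes the factor $1+(1+\kappa)z^k/(1-z^k)$, so the total weight is $\Phi(z)$.

*Proof of Theorem 2.* Apply $\Omega\preceq\Sigma$ to $f=1$ at temperature $2T$. This gives $Z(\sqrt q)\le N^C|\Sigma|$, and so

$$\sum_{A:\,U(A)>\sqrt N}q^{U(A)}\le q^{\sqrt N/2}N^C|\Sigma|=o(|\Sigma|).$$

We may therefore assume $U\le\sqrt N$. Then all but at most $2\sqrt N$ particles are universal.

*Configurations without a gap.* A universal particle has an empty far arc. Hence there are consecutive particles, which we place at $0$ and $g$, with $F<g\le R$.

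Extend the universal particles to a maximal set $Y$ of pairwise near universal sites. The complement of $Y$ is a union of far arcs, so $Y$ consists of $O(1)$ arcs. Since $Y$ avoids the far arcs of $0$ and $g$,

$$Y\setminus(0,g)\subset[g,M)\cup(N-M,g+M)\cup(g+N-M,N].$$

For $g<y<M$, the set $Y$ contains at most one of the two mutually far sites $y$ and $y+N-M$. Therefore

$$|Y\setminus(0,g)|\le(g+2M-N-1)+(M-g-1)+2=3M-N\le(1-c)R.$$

There are at most $N^C$ choices for this set, and it contains all universal particles. Using $\binom{R'}k\le(R'/R)^k\binom Rk$ for $R'\le R$, the number of such configurations is at most $N^{O(\sqrt N)}e^{-cN}|\Sigma|=o(|\Sigma|)$.

*Configurations with a gap.* The gap is unique, since two gaps would force $U\ge n-1$. Place the first particle after it at $0$. All particles lie in $[0,N-M]$. They also lie in $[0,2M)$, because one of them is universal. In the columns of (9), an upper particle in column $i$ is now far from a lower particle in column $j$ exactly when $i\le j$.

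Read the nonempty columns from left to right. Write $\mathsf u$ for an upper particle, $\mathsf v$ for a lower particle, and a marked pair $\mathsf{uv}$ for a full column. The word has $n$ letters and begins with $\mathsf u$.

Assign to each $\mathsf v$ the number of $\mathsf u$'s before it. These numbers form a partition of $U$, and the adjacent pairs $\mathsf{uv}$ correspond to its distinct part sizes. We obtain an overpartition of $U$, with $m$ marks say. We also obtain the set $X\subset[0,R]$ of nonempty columns, which contains $0$ and has $n-m$ elements.

Conversely, these data determine a configuration of the required kind, provided the last $\mathsf v$ lies in one of the first $F$ columns. That letter is among the first $U+1$, so the condition excludes at most an exponentially small fraction of the sets $X$. Each overpartition thus corresponds to $(1-o(1))N\binom R{n-1-m}$ configurations, uniformly. Moreover,

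$$\binom R{n-1-m}\Big/\binom R{n-1}=\prod_{i=1}^m\frac{n-i}{M-n+i}$$

is at most $\kappa_N^m$ and tends to $\kappa^m$.

Dominated convergence gives $Z(q)/|\Sigma|\to\Phi(q)$ for every $q\in(0,1)$. Both limits in the theorem follow, and $U=O_P(1)$.

Given the overpartition, $X$ is asymptotically uniform, with density $\rho/r$. Its first $U+1$ elements therefore lie within $O_P(1)$ of $0$, and its last element within $O_P(1)$ of $R$. This proves the claim on the length. Adding $m$ uniformly chosen sites to a uniform $X$ gives a uniform element of $\Sigma$, which differs from $A$ at no more than $2U$ sites. ∎

Thus the state retains both features of a chimera. Outside an arc of length $R+O_P(1)$, all spins agree. Inside it, all but $O_P(1)$ sites are universal, and every proposed exchange between such sites is accepted.

### 3.4. Pinning of attractors

For $\rho>r$ the set $\Sigma$ is empty. We show that the uniform domain $A^0=[1,n]$, called an attractor in [5], stays in place for an exponentially long time.

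*Proof of Theorem 1(b).* Choose $\ell=\lfloor\varepsilon N\rfloor$ with $4\ell\le\min(R,n-R,N-n-R)$, and put $E=\lfloor\ell/5\rfloor$. Consider the two windows of $2\ell$ sites centred on the walls of $A^0$. They are far from each other.

Rearrange the particles within each window. Each outward step of a particle raises $U$ by exactly one. At either wall, the displacements of the ordered particles form a partition, and $U-U(A^0)$ is the total size of the two partitions.

Let $\mathcal S$ be the set of these rearrangements with total size at most $E$. The classical bound on the number of partitions gives $|\mathcal S|=e^{O(\sqrt N)}$.

Every move leaving $\mathcal S$ leads to $U>U(A^0)+E$. This is clear for a move inside one window. Any other move involves a site at depth greater than $\ell$ in $A^0$ or in its complement. Its other site is at most $E$ steps on the wrong side of a wall. So $\varphi(y)-\varphi(x)\ge\ell-E$ when $\varphi$ is computed in $A^0$. At most $E$ particles are displaced, and (1) gives $\Delta U\ge\ell-3E>E$.

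Started from $A^0$, the probability of being at $A$ at any given time is at most $\pi(A)/\pi(A^0)$, by reversibility. The probability of leaving $\mathcal S$ by time $t$ is therefore at most

$$2tN|\mathcal S|q^E\le te^{-cN}.$$

On the other hand, $\mathcal S$ is disjoint from its rotation by $2E+1$ sites, so $\pi(\mathcal S)\le1/2$. ∎

### 3.5. The role of temperature

Convergence from every initial state fails at $T=0$. Let $R$ divide $N$, with $N/R\ge3$, and take any $R$-periodic configuration with $k$ particles per period. The window $[x-R,x+R]$ contains $2k+1$ particles if $x$ is occupied, and $2k$ otherwise. By (1), every move raises $U$ by one.

These configurations are frozen at $T=0$, even when $n=kN/R$ is well below $R$. The relaxation argument of [5, Section 3.1.1] therefore cannot cover all initial conditions. By Theorem 1(a), any fixed positive temperature removes all such traps in polynomial time.

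## 4. Conclusions

We have proved that the chimeras of the Ising ring with long-range diffusion persist at every fixed positive temperature, throughout the region $|m_0|>1-2r$. There they form from every initial configuration in polynomial time. Thermal noise displaces only $O_P(1)$ spins, with a limiting energy distribution given by an explicit infinite product. On the other side of the line, attractors are pinned and mixing is exponentially slow.

Our proof does not give the optimal exponent in the polynomial bound. It also leaves open the critical line $|m_0|=1-2r$, temperatures that grow with $N$, and competing reaction and diffusion dynamics.
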